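\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tE}{\tilde{\mathbb{E}}}
\newcommand{\PM}{\mathbb{P}_M}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Efficient Estimation of Causal Excursion Effects]{Efficient Estimation of Direct and Indirect Causal Excursion Effects without Working Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causal excursion effects summarize how a mobile health intervention acts in a micro-randomized trial. When participants form clusters, the direct and indirect effects can be estimated by the cluster-based least squares method of Shi, Wu and Dempsey. How precisely they can be estimated has remained open. Even for independent participants, the efficiency bound for general moderators is known only under working assumptions that exclude carryover and serial correlation. We derive the bound without these assumptions, for arbitrary moderators, lags and within-cluster interference. A closed-form estimator attains it at every distribution with slightly more than two moments, with no smoothness or variance condition on that distribution. The moment requirement is sharp: an estimator that is efficient at all bounded, nondegenerate distributions fails to be root-$M$ consistent at some distribution with finite variance. Exact calculations show that the gain over existing estimators can be exponential in the number of decision points.
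\end{abstract}

\maketitle

\section{Introduction}

In a micro-randomized trial (MRT), each participant is repeatedly assigned a mobile health intervention with known probabilities \cite{Klasnja}. The usual targets of analysis are causal excursion effects, which condition on a few chosen moderators and average over the rest of the history \cite{Boruvka,Qian}. Shi, Wu and Dempsey \cite{SWD} defined direct and indirect excursion effects for participants who interact within clusters. Their main result is that a cluster-based weighted and centered least squares (C-WCLS) estimator is consistent and asymptotically normal. They obtained an efficient score only for a fully conditional effect with lag one and no interference, and left general efficiency theory to future work.

Later methods reduce the variance through auxiliary variables \cite{SWDaux} or flexible outcome regressions \cite{SD}. The furthest step is that of Cheng, Bell and Qian \cite{CBQ}, who derived an efficiency bound for independent participants and lag one under two working assumptions. One excludes carryover from earlier treatments, and the other excludes correlation between decision points. They left the general bound open, identifying as the obstacle that moderators at different times are not nested.

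This paper determines the bound without either assumption, for direct and indirect effects, arbitrary lags, and identity or log links (Theorem~\ref{thm:bound}). It then gives an estimator that attains the bound throughout the model (Theorem~\ref{thm:est}). This replaces the C-WCLS limit theorem by one with the smallest possible variance. Any prescribed strengthening of a finite second moment suffices for efficiency (Corollary~\ref{cor:moments}), whereas a finite second moment alone does not (Theorem~\ref{thm:sharp}).

\section{Preliminaries}

\subsection{Clustered Micro-Randomized Trials}

We observe $M$ independent clusters, each a copy of
\[
Z=(O_1,A_1,\ldots,O_{T'},A_{T'},O_{T'+1})\sim P,\qquad T'=T+\Delta-1 .
\]
The cluster size $G$ may be random and is known at baseline. Here $O_u=(O_{u,1},\ldots,O_{u,G})$ collects Euclidean observations on the members, and $A_u\in\{0,1\}^G$ collects their treatments. Write $H_u=(O_1,A_1,\ldots,O_u)$ and $H_u^+=(H_u,A_u)$. Given $H_u$, the vector $A_u$ is drawn from a known distribution $p_u(\cdot\mid H_u)$, which need not treat members independently. For $t\le T$, the proximal responses $Y_t=(Y_{t,1},\ldots,Y_{t,G})$ with lag $\Delta$ are a known function of $H_{t+\Delta}$. Dependence within a cluster is unrestricted. We measure the size of the data by
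\[
\|H_u\|=\frac1G\sum_{j=1}^G\sum_{v\le u}|O_{v,j}|,\qquad F=1+\|H_{T'+1}\| ,
\]
and write $\PM$ for the average over the $M$ clusters.

\subsection{Estimands and Inferential Methods: A Review}

To treat both effects at once, we index contrasts by \emph{units} $i$. For the direct effect, a unit is a member $j$, and $E^a_{t,i}=\{A_{t,j}=a\}$. For the pairwise indirect effect, $G\ge2$, a unit is an ordered pair $(j,j')$ of distinct members, and $E^a_{t,i}=\{A_{t,j}=0,A_{t,j'}=a\}$. In both cases $j(i)=j$ is the member whose response is used. Let $\av_i$ denote the average over the units of a cluster, and let $I$ be a uniformly chosen unit. The moderator $S_{t,i}$ is any known function of $(H_t,i)$, with values in a countable disjoint union of Euclidean spaces.

Let $A_{u,i}$ denote the treatments of the members in unit $i$, and let $\pi$ be a reference policy that is absolutely continuous with respect to the design. Put
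\[
\omega^a_{t,i}=\frac{\one(E^a_{t,i})}{\Pr(E^a_{t,i}\mid H_t)},\qquad
W_{t,i}=\prod_{u=t+1}^{t+\Delta-1}\frac{\pi_u(A_{u,i}\mid H_u)}{p_u(A_{u,i}\mid H_u)} .
\]
The factor of $W_{t,i}$ at time $u$ has conditional mean one given $H_u$. Set
\[
\mu^a_t=\E[W_{t,I}\,\omega^a_{t,I}\,Y_{t,j(I)}\mid S_{t,I}].
\]
Under consistency, positivity and sequential ignorability, the excursion effect is $\mu^1_t-\mu^0_t$ \cite[Lemma 3.3]{SWD}. We work with these identified quantities. The model states that either
\begin{equation}\label{eq:links}
\mu^1_t-\mu^0_t=\gamma_t(S_{t,I};\beta^\star)
\qquad\text{or}\qquad
\mu^1_t=\mu^0_t\exp\{\gamma_t(S_{t,I};\beta^\star)\},
\end{equation}
for known functions $\gamma_t$ and some $\beta^\star\in\R^q$. The \emph{linear model} of \cite{SWD} is the first case with $\gamma_t=f_t(S_{t,I})^\top\beta$. There the C-WCLS estimator satisfies a central limit theorem with a sandwich variance \cite[Lemmas 4.2 and 4.6]{SWD}. The second case is used for binary and count responses \cite{Qian,SWDbin}.

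Efficiency is understood for fully conditional effects without interference \cite{Robins,Qian}, and for partial interference at a single decision point \cite{ParkKang}. More abstractly, \eqref{eq:links} is a system of conditional moment restrictions with different conditioning variables. Hristache and Patilea \cite{HP} express the information in such systems as a limit of finite-dimensional informations. They need additional assumptions to show that the solutions of the linearized restrictions are generated by genuine submodels, and they stress that this step is not automatic. We establish it here from the time ordering of an MRT, and for real-valued responses we need no nondegeneracy.

\subsection{Motivating Example}

Suppose that treatments are fair coin flips, and that the effect at the second decision point is $\beta^\star+1$ after a previous treatment and $\beta^\star-1$ otherwise. The marginal effect is $\beta^\star$. The estimators of \cite{SWD} and \cite{CBQ} treat the term $\pm1$ as noise. The design fixes its mean at zero, however, so it can be subtracted without bias. The same is true of variation caused by a neighbor's treatment. Residuals at different times can also cancel one another. An efficient method has to use all of these opportunities together.

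\section{The Cluster-Level Efficiency Bound}

\subsection{The Model and Its Estimating Functions}

Define the residual
\[
e_{t,i}(\beta)=W_{t,i}\,w_{t,i}(\beta)\,Y_{t,j(i)}-m_{t,i}(\beta),
\]
where $(w,m)=(\omega^1-\omega^0,\gamma)$ for the identity link and $(w,m)=(e^{-\gamma}\omega^1-\omega^0,0)$ for the log link. Both models in \eqref{eq:links} then read
\begin{equation}\label{eq:model}
\E[e_{t,I}(\beta^\star)\mid S_{t,I}]=0,\qquad t=1,\ldots,T .
\end{equation}
An omitted argument means $\beta=\beta^\star$, and $\partial$ denotes differentiation in $\beta$. Let $D_t=-\E[\partial e_{t,I}\mid S_{t,I}]$, regarded as a column vector. In the linear model $D_t=f_t(S_{t,I})$.

\begin{assumption}\label{ass:basic}
\begin{enumerate}
\item[(i)] For all histories and all $\beta$ in a ball around $\beta^\star$, the weight $W_{t,i}$ is bounded, and $w_{t,i}$ and $m_{t,i}$ are twice continuously differentiable. For $k=0,1,2$ and a constant $C$,
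\begin{gather*}
|\partial^k w_{t,i}|\le C,\qquad \av_i|\partial^k m_{t,i}|\le C(1+\|H_t\|),\\
G^{-1}\textstyle\sum_j|Y_{t,j}|\le C(1+\|H_{t+\Delta}\|).
\end{gather*}
\item[(ii)] The law $P$ satisfies \eqref{eq:model} and $\E F^2<\infty$. No $b\ne0$ has $b^\top D_t=0$ almost surely for every $t$.
\end{enumerate}
\end{assumption}

Part (i) concerns only known functions. In the linear model it holds when the randomization probabilities are bounded away from zero and the responses and features grow at most linearly. The last condition in (ii) is then the invertibility condition of \cite{SWD}. Covariates that enter neither $Y_t$ nor $\gamma_t$ can be mapped one-to-one to a bounded range, so they need no moments.

The model supplies two kinds of functions with mean zero. For bounded \emph{instruments} $d=(d_1,\ldots,d_T)$, let
\[
U_d(\beta)=\sum_{t=1}^T\av_i\,d_t(S_{t,i})\,e_{t,i}(\beta),\qquad
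J_d=-\E\,\partial U_d=\sum_{t=1}^T\E[d_t(S_{t,I})D_t^\top].
\]
Let $\mathcal A$ be the space of \emph{augmentations}
\[
h=\sum_{u=1}^{T'}\Big\{h_u(H_u,A_u)-\sum_a p_u(a\mid H_u)\,h_u(H_u,a)\Big\},\qquad h_u\text{ bounded}.
\]
A law follows the design if and only if it gives mean zero to every $h\in\mathcal A$. This space is familiar from the theory of coarsened data \cite{RRZ,Tsiatis}. The orthogonal projection onto $\mathcal A^\perp$ in $L^2(P)$ is
\[
\Pi X=X-\sum_{u=1}^{T'}\big\{\E[X\mid H_u^+]-\E[X\mid H_u]\big\},
\]
and we write $Ld=\Pi U_d$.

Let $\Phi$ be the set of $\R^q$-valued functions $U_d+h$ with $J_d=\Id$. Let $\Lambda$ be the closure in $L^2(P)$ of the scalar functions $U_d+h$ with $J_d=0$. The matrix $\sum_t\E[D_tD_t^\top/(1+|D_t|)]$ is nonsingular, so a matrix multiple $d^0$ of $(D_t/(1+|D_t|))_t$ has $J_{d^0}=\Id$. Define, coordinatewise,
\[
\phi^\star=U_{d^0}-\operatorname{proj}(U_{d^0}\mid\Lambda),\qquad V=\E[\phi^\star\phi^{\star\top}] .
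\]
Then $\phi^\star$ is the only element of the closure $\bar\Phi$ that is orthogonal to $\Lambda$, and
\begin{equation}\label{eq:pyth}
\E[\phi\phi^\top]=V+\E[(\phi-\phi^\star)(\phi-\phi^\star)^\top]\qquad(\phi\in\bar\Phi).
\end{equation}
Minimizing over $h$ first gives, for $c\in\R^q$,
\begin{equation}\label{eq:var}
c^\top Vc=\inf\big\{\E(Ld)^2:\ d\text{ bounded and scalar},\ J_d=c^\top\big\}.
\end{equation}

\subsection{The Bound}

By construction, $V$ is the best variance within one class of estimating functions. To show that no other method does better, we must exhibit enough submodels. A \emph{path} is a family $(P_\theta,\beta_\theta)$, indexed by small $\theta>0$, with the following properties. Each $P_\theta$ follows the design and satisfies \eqref{eq:model} at $\beta_\theta$. Moreover $\sup_\theta\E_\theta F^2<\infty$, $\beta_\theta\to\beta^\star$, and
\[
\int\Big\{\theta^{-1}\big(dP_\theta^{1/2}-dP^{1/2}\big)-\tfrac12 s\,dP^{1/2}\Big\}^2\to0\qquad(\theta\downarrow0)
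\]
for some score $s$. The bound on second moments is the usual requirement for a mean to be differentiable.

\begin{assumption}\label{ass:range}
At least one of the following holds.
\begin{enumerate}
\item[(a)] \emph{Real-valued responses.} For each $t\le T$, every $O_{t+\Delta,j}$ ranges over a product $\mathcal O_t\times\R$, and $Y_{t,j}$ is its last coordinate plus a function of $H^+_{t+\Delta-1}$.
\item[(b)] \emph{Bounded responses.} Under $P$, both $F$ and $G$ are bounded, and the eigenvalues of $\Cov(Y_t\mid H^+_{t+\Delta-1})$ are bounded away from zero.
\end{enumerate}
For the indirect effect, assume also that $\min_a p_t(a\mid H_t)$ is bounded away from zero, which entails bounded $G$.
\end{assumption}

Case (a) covers lagged and cumulative continuous responses. It describes the sample space and places no restriction on $P$. Case (b) covers responses of known range, such as binary or Likert scores.

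\begin{thm}\label{thm:bound}
Let Assumption~\ref{ass:basic} hold, and put $\mathcal T=\{s\in L^2(P):\E s=0,\ s\perp\Lambda\}$.
\begin{enumerate}
\item[(i)] The score $s$ of every path lies in $\mathcal T$, and $\beta_\theta=\beta^\star+\theta\,\E[\phi^\star s]+o(\theta)$.
\item[(ii)] Under Assumption~\ref{ass:range}, every $s\in\mathcal T$ is the score of a path. In case (b) the path can be chosen with $dP_\theta/dP\to1$ uniformly.
\end{enumerate}
Hence, under both assumptions, $\phi^\star$ is the efficient influence function and the matrix $V$ in \eqref{eq:var} is the semiparametric efficiency bound.
\end{thm}

The proof is in Appendix~\ref{app:bound}. Since $\mathcal T$ is a linear space, the convolution and local asymptotic minimax theorems apply \cite[Theorems 25.20 and 25.21]{vdV}. Thus the limit law of any regular estimator is $N(0,V)$ convolved with another distribution. Also, for every subconvex loss, no estimator has local asymptotic minimax risk below the risk of $N(0,V)$. The matrix $V$ is allowed to be singular.

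\subsection{Explicit Forms of the Bound}

Let $\mathcal D$ be the Hilbert space of scalar instruments with inner product $\langle d,d'\rangle=\sum_t\E[d_t(S_{t,I})d'_t(S_{t,I})]$. Define
\[
(Kd)_t=\E[e_{t,I}\,Ld\mid S_{t,I}],\qquad\text{so that}\qquad \langle Kd,d'\rangle=\E[Ld\,Ld'] .
\]

\begin{prop}\label{prop:explicit}
Under Assumptions~\ref{ass:basic} and~\ref{ass:range}(b), the operator $K$ is bounded and has a bounded inverse. Applying it to each coordinate of $D=(D_1,\ldots,D_T)$,
\begin{equation}\label{eq:K}
V=\langle D,K^{-1}D\rangle^{-1},\qquad \phi^\star=V\,L(K^{-1}D).
\end{equation}
Suppose further that $\Delta=1$ and $S_{t,i}=(H_t,i)$. Let $\tilde e_t$ be the vector with entries $e_{t,i}-\E[e_{t,i}\mid H_t^+]$, let $\Omega_t=\E[\tilde e_t\tilde e_t^\top\mid H_t]$, and let $\mathbf D_t$ have one row $D_t^\top$ for each unit. Then
\begin{equation}\label{eq:full}
V^{-1}=\sum_t\E[\mathbf D_t^\top\Omega_t^{-1}\mathbf D_t],\qquad
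\phi^\star=V\sum_t\mathbf D_t^\top\Omega_t^{-1}\tilde e_t .
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:explicit}. When the moderators take finitely many values, including the fully marginal case, $K$ is a matrix and \eqref{eq:K} is a generalized least squares formula. It involves every pair of decision points, as anticipated in \cite[Section 3.1]{CBQ}. Formula \eqref{eq:full} extends the fully conditional theory to interference. It involves the off-diagonal entries of $\Omega_t$, which the member-by-member score of \cite{SWD} omits.

\begin{remark}[Recovering the earlier bound]\label{rmk:cbq}
Let $G=\Delta=1$ and $\varphi_t=e_t-\E[e_t\mid H_t^+]+\E[e_t\mid H_t]$. The first working assumption of \cite{CBQ} makes $(S_t,A_t,p_t,Y_t)$ independent of $A_u$ given $H_u$, for $u<t$. It implies $Ld=\sum_td_t\varphi_t$. If also $\E[\varphi_t\varphi_u\mid S_t,S_u]=0$ for $t\ne u$, then $K$ is multiplication by $\E[\varphi_t^2\mid S_t]$, and \eqref{eq:K} reduces to their bound. Their second working assumption is displayed without conditioning on the moderators. Scenario IV in Section~\ref{sec:ex} shows that it must be read conditionally.
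\end{remark}

\begin{remark}[Availability]
For direct effects, a member who is unavailable at time $t$ is handled by setting $w_{t,i}=m_{t,i}=0$ and recording availability in $S_{t,i}$. Instruments are taken to vanish on such members. The corrections in Appendix~\ref{app:bound} vanish there too, so the proofs are unchanged.
\end{remark}

\section{Estimation}

\subsection{An Efficient Estimator}

Formula \eqref{eq:K} contains many conditional expectations, but none has to be modeled. We stack all the restrictions and apply the generalized method of moments with a ridge penalty. This device is due to Carrasco and Florens \cite{CF}. Bennett and Kallus \cite{BK} proved a kernel version efficient for a single conditioning variable, with bounded residuals and a conditional covariance bounded away from singularity. We need none of these three restrictions.

Choose kernels $k_t$ on the values of $S_{t,i}$ and $k'_u$ on the values of $H_u^+$. We require each to be bounded and measurable, with a separable reproducing kernel Hilbert space that is dense in $L^2(\nu)$ for every finite measure $\nu$. Gaussian kernels qualify \cite[Theorem 4.63]{SC}. On a disjoint union of Euclidean spaces, set the kernel to zero between different pieces. Let $\mathcal H$ be the direct sum of these spaces, and let $\psi(Z;\beta)\in\mathcal H$ have components
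\[
\av_i\,k_t(S_{t,i},\cdot)\,e_{t,i}(\beta)
\qquad\text{and}\qquad
k'_u(H_u^+,\cdot)-\sum_ap_u(a\mid H_u)\,k'_u((H_u,a),\cdot)
\]
for $t\le T$ and $u\le T'$. For $\vartheta=((d_t),(h_u))\in\mathcal H$, the reproducing property gives $\langle\vartheta,\psi(\beta)\rangle=U_d(\beta)+h$.

Given a pilot estimator $\tilde\beta$ and a penalty $\lambda>0$, put
\[
\hat\Gamma=-\PM\partial\psi(\tilde\beta),\qquad
\hat\Sigma=\PM\,\psi(\tilde\beta)\otimes\psi(\tilde\beta),\qquad
\hat R=(\hat\Sigma+\lambda\,\Id)^{-1},
\]
where $\hat\Gamma$ maps $\R^q$ to $\mathcal H$. With $^*$ denoting the adjoint, define
\begin{equation}\label{eq:est}
\hat V=(\hat\Gamma^*\hat R\hat\Gamma)^{-1},\qquad
\hat\beta=\tilde\beta+\hat V\,\hat\Gamma^*\hat R\,\PM\psi(\tilde\beta).
\end{equation}
Let $\mathsf X:\R^M\to\mathcal H$ have columns $\psi(Z_m;\tilde\beta)$. Then
\[
\hat R=\lambda^{-1}\{\Id-\mathsf X(\mathsf X^*\mathsf X+M\lambda\,\Id)^{-1}\mathsf X^*\},
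\]
so \eqref{eq:est} requires only kernel evaluations and one $M\times M$ inverse.

The pilot must be root-$M$ consistent. In the linear model, the solution of $\PM U_d(\beta)=0$ with $d_t=f_t/(1+|f_t|)$ has this property under Assumption~\ref{ass:basic} alone. C-WCLS may also be used. The admissible penalties depend on $P$ only through
\[
\delta_M=\inf_{x\ge1}\Big\{\big(M^{-1}\E[F^4\one(F\le x)]\big)^{1/2}+\E[F^2\one(F>x)]\Big\},
\]
which tends to zero whenever $\E F^2<\infty$.

\begin{thm}\label{thm:est}
Let Assumption~\ref{ass:basic} hold, and let $\tilde\beta-\beta^\star=O_P(M^{-1/2})$. If $\lambda=\lambda_M\to0$ and $\delta_M=o(\lambda_M^3)$, then
\begin{equation}\label{eq:al}
\sqrt M(\hat\beta-\beta^\star)=\sqrt M\,\PM\phi^\star+o_P(1),
\end{equation}
so that $\sqrt M(\hat\beta-\beta^\star)\to N(0,V)$ in distribution. Moreover, $\hat V\to V$ in probability, and $\hat\beta$ is regular along every path.
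\end{thm}

\begin{corollary}\label{cor:moments}
Let $\Psi\ge0$ satisfy $\Psi(x)/x^2\to\infty$ as $x\to\infty$. There is a sequence $\lambda_M$, depending only on $\Psi$, that meets the conditions of Theorem~\ref{thm:est} at every $P$ with $\E\Psi(F)<\infty$. One may take $\lambda_M=1/\log M$ whenever $\E[F^2\log^3F]<\infty$, and $\lambda_M=M^{-a}$ with $0<a<1/6$ whenever $\E F^4<\infty$.
\end{corollary}

Both results are proved in Appendix~\ref{app:est}. They do not use Assumption~\ref{ass:range}, and they allow unbounded cluster sizes for both effects. Wald intervals based on $\hat V/M$ are asymptotically valid for every contrast with $c^\top Vc>0$.

\subsection{Sharpness of the Moment Condition}

The bound is valid under a finite second moment, so one would like a single estimator that attains it under that condition alone. This is impossible, even in the simplest trial. Ritov and Bickel \cite{RB} gave early examples of unattainable information bounds. The obstruction here comes from the tails.

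\begin{thm}\label{thm:sharp}
Let $G=T=\Delta=1$, with randomization probability $1/2$, a baseline moderator $S\in[0,1]$, a real-valued response, the identity link, and $\gamma_1\equiv\beta$. Let $\hat\beta_M$ be any estimator that satisfies \eqref{eq:al} at every law in the model obeying Assumption~\ref{ass:range}(b). Then there is a law $P$ in the model, with $\E F^2<\infty$, $\beta^\star=0$ and $V=1$, and there are sample sizes $M_k\to\infty$, such that
\[
\Pr\big(\sqrt{M_k}\,\hat\beta_{M_k}>k/4\big)\to1\qquad\text{under }P .
\]
\end{thm}

The proof is in Appendix~\ref{app:sharp}. Together, Corollary~\ref{cor:moments} and Theorem~\ref{thm:sharp} locate the moment threshold for efficient estimation.

\subsection{Connection to the C-WCLS Analysis}

Consider the linear model. Let $\tilde p^{\,a}$ be the numerator probability that C-WCLS assigns to $E^a_{t,i}$, a function of $S_{t,i}$. Put $v_t=\tilde p^{\,0}\tilde p^{\,1}/(\tilde p^{\,0}+\tilde p^{\,1})$ and $Q=\sum_t\E[v_tf_tf_t^\top]$. By the expansion in \cite[Appendix B]{SWD}, the C-WCLS influence function for either effect is
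\[
\phi_C=Q^{-1}\sum_t\av_i\,v_tf_t\,W_{t,i}w_{t,i}\big\{Y_{t,j(i)}-g_t^\top\alpha^\star-z_{t,i}f_t^\top\beta^\star\big\}.
\]
Here $g_t$ are the control variables and $z_{t,i}$ is the centered treatment, whose values on $E^1_{t,i}$ and $E^0_{t,i}$ differ by one.

\begin{prop}\label{prop:cwcls}
Let Assumption~\ref{ass:basic} hold, and let $\av_i|f_t|(|e_{t,i}|+|f_t|+|g_t|)$ be square integrable for each $t$. Then $\E[\phi_C\phi_C^\top]-V$ is positive semidefinite, and it vanishes only if $\phi_C=\phi^\star$.
\end{prop}

The proof is in Appendix~\ref{app:explicit}. With known probabilities, the estimating functions of \cite{SD,CBQ} also have the form $U_d+h$, so \eqref{eq:pyth} applies to them as well.

\begin{remark}[Projection interpretation]
Under misspecification, C-WCLS targets the root $\beta^\star$ of $\E U_{vf}(\beta)=0$, where $vf=(v_tf_t)_t$. Suppose that the $f_t$ are bounded. If only this equation and the design are imposed, the laws $\tilde P_\theta$ in Appendix~\ref{app:bound} need no correction. Every centered $s\perp\mathcal A$ is then a score, and the efficient influence function is $Q^{-1}L(vf)$. Replace the first $T$ components of $\psi$ by $U_{vf}(\beta)\in\R^q$. The proof of Theorem~\ref{thm:est} then shows that \eqref{eq:est} is efficient for this projection.
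\end{remark}

\section{Exact Variance Comparisons}\label{sec:ex}

We compare asymptotic variances for a constant direct effect with $\Delta=1$. Treatments are independent fair coin flips, $\xi_{t,j}=2A_{t,j}-1$, and
\[
Y_{t,j}=\xi_{t,j}(\beta^\star+e_{t,j})/2,
\]
so that $e_{t,j}$ is the residual. Below, $X$, $S$ and the $\epsilon$'s are independent fair signs, and $\sigma>0$. There are no moderators unless stated. Every scenario satisfies Assumption~\ref{ass:range}(b).

\smallskip
\noindent\textbf{Scenario I} (effect heterogeneity). Take $T=1$, a bounded random $G$ as the moderator, and $e_j=\sigma X+\epsilon_j$ with $X$ unobserved. Then $K$ is multiplication by $\sigma^2+1/G$.

\smallskip
\noindent\textbf{Scenario II} (interference). Take $T=1$, $G=2$ and $e_j=\xi_1\xi_2+\sigma\epsilon_j$. The projection $\Pi$ removes $\xi_1\xi_2$.

\smallskip
\noindent\textbf{Scenario III} (carryover). Take $T=2$, $G=1$, $e_1=\epsilon_1$ and $e_2=\xi_1+\sigma\epsilon_2$. The projection $\Pi$ removes $\xi_1$.

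\smallskip
\noindent\textbf{Scenario IV} (moderated correlation). Take $T=2$ and $G=1$, with $(S,X)$ observed at baseline and $S$ the moderator at both times. Let $e_1=X+\sigma\epsilon_1$, $e_2=SX+\sigma\epsilon_2$ and $v=1+\sigma^2$. Given $S$, the operator $K$ is the $2\times2$ matrix with diagonal $v$ and off-diagonal $S$. Hence $V^{-1}=\E[2/(v+S)]$. There is no carryover and $\E[\varphi_1\varphi_2]=0$, yet $V<v/2$.

\smallskip
\noindent\textbf{Scenario V} (serial dependence). Take $T\ge2$, $G=1$ and $e_t=\epsilon_t-2\epsilon_{t-1}$, with $\epsilon_0=0$. Then $K=BB^\top$, where $B$ has ones on the diagonal and $-2$ just below it. The vector $B^{-1}(1,\ldots,1)^\top$ has entries $2^t-1$.

\smallskip
In each scenario $\E[Y_{t,j}\mid H_t]=0$. Thus C-WCLS with $\tilde p=1/2$ has influence function $T^{-1}\sum_t\av_je_{t,j}$, whatever the controls. In Scenarios III--V we have $\varphi_t=e_t$, and the estimator of \cite{CBQ} with correct nuisance functions weights $e_t$ by $1/\E[e_t^2\mid S_t]$. Table~\ref{tab:ex} follows. The relative gain is unbounded as $\sigma\to0$ in Scenarios II--IV. In Scenario V it grows exponentially with $T$, although the responses are uniformly bounded and have conditional variance $1/4$.

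\begin{table}[ht]
\centering
\caption{Asymptotic variances. The method of \cite{CBQ} is defined for $G=1$.}\label{tab:ex}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cccc}
\toprule
Scenario & C-WCLS & Cheng--Bell--Qian & Bound $V$, attained by \eqref{eq:est}\\
\midrule
I & $\E[\sigma^2+1/G]$ & -- & $1/\E[(\sigma^2+1/G)^{-1}]$\\
II & $1+\sigma^2/2$ & -- & $\sigma^2/2$\\
III & $(2+\sigma^2)/4$ & $(1+\sigma^2)/(2+\sigma^2)$ & $\sigma^2/(1+\sigma^2)$\\
IV & $v/2$ & $v/2$ & $(v^2-1)/(2v)$\\
V & $1/T$ & $(T+8)/(T+4)^2$ & $1/\sum_{t=1}^T(2^t-1)^2$\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

Efficient estimation of excursion effects uses the known randomization of every member at every time, together with the dependence among residuals across members and times. The estimator \eqref{eq:est} exploits both without an outcome model.

Several limits should be noted. The theory is pointwise in $P$, with $T$ fixed and $M\to\infty$, and it requires known randomization probabilities. We have not studied finite-sample behavior or a data-driven choice of $\lambda$, and the asymptotic gains may be slow to appear when there are few clusters. Finally, Theorem~\ref{thm:est} holds without Assumption~\ref{ass:range}, but we have proved the matching lower bound only under it. This leaves out range-restricted responses that violate case (b), and indirect effects in clusters of unbounded size.

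\appendix

\section{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

Constants $C$ may change from line to line and do not depend on $\theta$ or $M$. Every member is $j(i)$ for equally many units, so Assumption~\ref{ass:basic} gives
\begin{equation}\label{eq:env}
\av_i|\partial^ke_{t,i}(\beta)|\le CF\qquad(k=0,1,2)
\end{equation}
for $\beta$ near $\beta^\star$. The function $U_d-J_dU_{d^0}$ has zero Jacobian. Hence a centered $s$ lies in $\mathcal T$ if and only if $s\perp\mathcal A$ and, for some $b\in\R^q$,
\begin{equation}\label{eq:lin}
\E[sU_d]=J_db\quad\text{for all bounded }d .
\end{equation}
In that case $b=\E[U_{d^0}s]=\E[\phi^\star s]$. Condition \eqref{eq:lin} is equivalent to $\E[se_{t,I}\mid S_{t,I}]=D_t^\top b$ for all $t$.

\begin{proof}[Proof of part (i)]
Scores have mean zero. For $|X|\le CF$ we have the standard expansion
\begin{equation}\label{eq:diff}
\E_\theta X=\E X+\theta\,\E[Xs]+o(\theta).
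\end{equation}
To see it, fix a sequence $\theta\downarrow0$ and densities $\ell_\theta,\ell$ with respect to a common measure. Then $(\E_\theta X-\E X)/\theta$ is the inner product of $(\ell_\theta^{1/2}-\ell^{1/2})/\theta$ and $X(\ell_\theta^{1/2}+\ell^{1/2})$. The first factor converges in $L^2$ to $s\ell^{1/2}/2$. The second is bounded in $L^2$ and converges almost everywhere along subsequences to $2X\ell^{1/2}$, so it converges weakly.

Applying \eqref{eq:diff} to $h\in\mathcal A$ gives $s\perp\mathcal A$. Applying it to $U_d$ and $\partial U_d$, and using Taylor's theorem with \eqref{eq:env}, gives
\[
0=\E_\theta U_d(\beta_\theta)=\theta\,\E[sU_d]-J_d(\beta_\theta-\beta^\star)+o(\theta+|\beta_\theta-\beta^\star|).
\]
The choice $d=d^0$ shows that $\beta_\theta=\beta^\star+\theta b+o(\theta)$ with $b=\E[U_{d^0}s]$. General $d$ then gives \eqref{eq:lin}.
\end{proof}

For part (ii), we first show that the effects of all units can be moved separately.

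\begin{lemma}\label{lem:shift}
Under Assumptions~\ref{ass:basic} and~\ref{ass:range}, for $\beta$ near $\beta^\star$ there is a linear map $c=(c_i)\mapsto y_t(c)\in\R^G$, depending measurably on $H_t^+$, with $G^{-1}\sum_j|y_{t,j}(c)|\le C\av_i|c_i|$ and
\begin{equation}\label{eq:dual}
\E[W_{t,i}\,w_{t,i}(\beta)\,y_{t,j(i)}(c)\mid H_t]=c_i
\end{equation}
under every law that follows the design.
\end{lemma}

\begin{proof}
Since $\E[W_{t,i}\mid H_t^+]=1$, we may omit $W_{t,i}$. For the direct effect, take $y_{t,j}(c)=-(1-A_{t,j})c_j$.

For the indirect effect, fix $j$. Let $\mathbf w$ and $\mathbf c$ be the vectors $(w_{t,(j,j')})_{j'\ne j}$ and $(c_{(j,j')})_{j'\ne j}$, and let $\mathsf G=\E[\mathbf w\mathbf w^\top\mid H_t]$. When $A_{t,j}=0$, switching $A_{t,j'}$ changes $x^\top\mathbf w$ by at least $|x_{j'}|$. Every treatment vector has probability at least $1/C$, so $x^\top\mathsf Gx\ge\max_{j'}x_{j'}^2/(4C)$. Since $G$ is bounded, $y_{t,j}(c)=\mathbf w^\top\mathsf G^{-1}\mathbf c$ has the stated properties.
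\end{proof}

The next lemma is a sequential version of the correction by dual functions used in \cite{HP}.

\begin{lemma}\label{lem:solve}
Under Assumptions~\ref{ass:basic} and~\ref{ass:range}(b), for each $x\in\mathcal D$ and each $\beta$ near $\beta^\star$ there is a centered $\kappa\perp\mathcal A$ such that
\[
\E[\kappa\,e_{t,I}(\beta)\mid S_{t,I}]=x_t(S_{t,I})\quad(t\le T),\qquad
\|\kappa\|_r\le C\max_t\|x_t(S_{t,I})\|_r\quad(r=2,\infty).
\]
\end{lemma}

\begin{proof}
For a function $c_t$ of the moderator, set
\[
\kappa_t=\big(Y_t-\E[Y_t\mid H^+_{t+\Delta-1}]\big)^\top\Cov(Y_t\mid H^+_{t+\Delta-1})^{-1}\,y_t\big((c_t(S_{t,i}))_i\big).
\]
This is a function of $H_{t+\Delta}$ with mean zero given $H^+_{t+\Delta-1}$, so it is orthogonal to $\mathcal A$. For $t'<t$, the residual $e_{t',i}(\beta)$ is a function of $H^+_{t+\Delta-1}$, so $\E[\kappa_te_{t',I}(\beta)\mid S_{t',I}]=0$. Conditioning on $H^+_{t+\Delta-1}$ and using \eqref{eq:dual} gives $\E[\kappa_te_{t,I}(\beta)\mid S_{t,I}]=c_t(S_{t,I})$. The system is therefore triangular. Define recursively
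\[
c_t(S_{t,I})=x_t(S_{t,I})-\sum_{t'<t}\E[\kappa_{t'}e_{t,I}(\beta)\mid S_{t,I}],
\]
and put $\kappa=\sum_t\kappa_t$. The residuals and the number of units are bounded, and $\|\kappa_t\|_r\le C\|c_t(S_{t,I})\|_r$. The norm bounds follow by induction on $t$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Fix $s\in\mathcal T$. Put $b=\E[\phi^\star s]$, $\beta_\theta=\beta^\star+\theta b$ and $e^\theta=e(\beta_\theta)$.

\smallskip
\emph{Step 1: an approximate path.} Clip $s$ at $\pm\theta^{-1/2}$, apply $\Pi$, and subtract the mean. The result $s_\theta$ is centered and orthogonal to $\mathcal A$, with $\|s_\theta\|_\infty=O(\theta^{-1/2})$ and $\|s_\theta-s\|_2\to0$. For small $\theta$, the law $d\tilde P_\theta=(1+\theta s_\theta)\,dP$ follows the design, is at most $2P$, and has score $s$. Its violation of the model is
\[
r_t=\E[(1+\theta s_\theta)e^\theta_{t,I}\mid S_{t,I}].
\]
By \eqref{eq:model}, \eqref{eq:lin} and Taylor's theorem,
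\begin{equation}\label{eq:resid}
r_t=\theta\,\E[(s_\theta-s)e_{t,I}\mid S_{t,I}]+r_t',
\end{equation}
where $\E|r'_t|=O(\theta^{3/2})$. In case (b), $\|r'_t\|_\infty=O(\theta^{3/2})$ as well. By \eqref{eq:env} and the Cauchy--Schwarz inequality, $\E|r_t|=o(\theta)$.

\smallskip
\emph{Step 2: correction in case (b).} Here \eqref{eq:resid} gives $\|r_t\|_2=o(\theta)$, and the definition of $r_t$ gives $\|r_t\|_\infty=O(\theta^{1/2})$. Apply Lemma~\ref{lem:solve} at $\beta_\theta$ with $x_t=-r_t$, and put $dP_\theta=(1+\theta s_\theta+\kappa)\,dP$. This law follows the design and satisfies \eqref{eq:model} exactly at $\beta_\theta$. Its density tends to one uniformly, and $(\theta s_\theta+\kappa)/\theta\to s$ in $L^2$. Hence it is a path with score $s$.

\smallskip
\emph{Step 3: the size of the correction in case (a).} We remove the violation by a rare, large shift of the responses. Moving a mean in this way goes back to Bahadur and Savage \cite{BS}. Here the shift must also preserve the design, all the other restrictions, and the bound on second moments.

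Write $\tE$ for expectation under $\tilde P_\theta$, and put $\bar e_{t,i}=\tE[e^\theta_{t,i}\mid H_t]$. For $t=1,\ldots,T$, define the following functions of $H_t$ recursively, with $0/0=0$:
\begin{gather*}
\chi_t=\prod_{t'<t}(1-\eta_{t'}),\qquad
u_t(S_{t,I})=\frac{\tE[\chi_t\bar e_{t,I}\mid S_{t,I}]}{\tE[\chi_t|\bar e_{t,I}|\mid S_{t,I}]},\qquad
x_{t,i}=|\bar e_{t,i}|\,u_t(S_{t,i}),\\
\rho_t=\av_i|x_{t,i}|,\qquad \eta_t=\min(1/2,\theta\rho_t),\qquad c_{t,i}=-x_{t,i}/\eta_t .
\end{gather*}
Then $\chi_t\ge2^{-T}$ and
\begin{equation}\label{eq:cancel}
\tE[\chi_t(e^\theta_{t,I}+\eta_tc_{t,I})\mid S_{t,I}]=0 .
\end{equation}
Since $|u_t|\le1$, we have $\rho_t\le C\,\tE[F\mid H_t]$, so $\tE\rho_t^2=O(1)$.

We claim that $\tE\rho_t=o(\theta)$, and hence $\tE\eta_t=o(\theta^2)$. Suppose this holds for all $t'<t$. Then $\tE(1-\chi_t)^2\le\sum_{t'<t}\tE\eta_{t'}=o(\theta^2)$. Therefore
\[
2^{-T}\tE\rho_t\le\tE[\chi_t\rho_t]
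=\tE\big|\tE[\chi_te^\theta_{t,I}\mid S_{t,I}]\big|
\le\E|r_t|+C\,\tE[(1-\chi_t)F]=o(\theta),
\]
which proves the claim by induction.

\smallskip
\emph{Step 4: construction in case (a).} Draw $Z\sim\tilde P_\theta$ and independent uniform variables $\zeta=(\zeta_1,\ldots,\zeta_T)$. Let $\tau=\min\{t:\zeta_t<\eta_t\}$, with $\tau=\infty$ if there is no such $t$. If $\tau=\infty$, put $Z'=Z$. If $\tau=t$, build $Z'$ as follows, with $y$, $w$ and $m$ evaluated at $\beta_\theta$.
\begin{enumerate}
\item Copy $Z$ through $H^+_{t+\Delta-1}$.
\item Shift the last coordinates of $O_{t+\Delta}$ so that $Y'_t=Y_t+y_t(c_t)$.
\item Draw every later treatment afresh from $p_u(\cdot\mid H'_u)$. For $t'>t$, give the other coordinates of each $O'_{t'+\Delta,j}$ a fixed value in $\mathcal O_{t'}$. Choose the last coordinates so that $Y'_{t'}=y_{t'}((m_{t',i})_i)$, computed from the history of $Z'$.
\end{enumerate}
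Let $P_\theta$ be the law of $Z'$.

The law $P_\theta$ follows the design. Indeed, let $\mathcal G_u=\sigma(\zeta,H_u,H'_u)$. The event $\{\tau+\Delta>u\}$ is determined by $(\zeta,H_u)$. On it $(H'_u,A'_u)=(H_u,A_u)$, and off it $A'_u$ is freshly drawn. Thus $A'_u\sim p_u(\cdot\mid H'_u)$ given $\mathcal G_u$. Consequently \eqref{eq:dual} holds for $Z'$ conditionally on $\mathcal G_t$.

The law $P_\theta$ also satisfies the model. Let $e'$ be the residual of $Z'$ at $\beta_\theta$. On the event $\{\tau<t\}\in\mathcal G_t$, rule (3) and \eqref{eq:dual} give $\E[e'_{t,i}\mid\mathcal G_t]=0$. On $\{\tau\ge t\}$ we have $S'_{t,i}=S_{t,i}$ and
\[
e'_{t,i}=e^\theta_{t,i}+\one(\tau=t)\,W_{t,i}w_{t,i}\,y_{t,j(i)}(c_t).
\]
Given $Z$, the events $\{\tau\ge t\}$ and $\{\tau=t\}$ have probabilities $\chi_t$ and $\chi_t\eta_t$. For bounded $d_t$, equations \eqref{eq:dual} and \eqref{eq:cancel} therefore give
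\[
\E[d_t(S'_{t,I})e'_{t,I}]=\tE[d_t(S_{t,I})\chi_t(e^\theta_{t,I}+\eta_tc_{t,I})]=0 .
\]

Next, $\Pr(Z'\ne Z)\le\sum_t\tE\eta_t=o(\theta^2)$. The Hellinger distance between $P_\theta$ and $\tilde P_\theta$ is thus $o(\theta)$, and $P_\theta$ has score $s$.

Finally, on $\{\tau=t\}$, Lemma~\ref{lem:shift} and the growth bounds of Assumption~\ref{ass:basic}, applied at most $T$ times, give $F(Z')\le C\{F(Z)+\rho_t/\eta_t\}$. Hence
\[
\E_\theta F^2\le C\,\tE F^2+C\sum_t\tE[\rho_t^2/\eta_t]
\le C+C\sum_t\tE[2\rho_t^2+\rho_t/\theta]=O(1).
\]
So $(P_\theta,\beta_\theta)$ is a path with score $s$.
\end{proof}

The coordinates of $\phi^\star$ lie in $\mathcal T$, which gives the last assertion of the theorem.

\section{Proofs of Propositions~\ref{prop:explicit} and~\ref{prop:cwcls}}\label{app:explicit}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
The residuals are bounded, so $L$ extends to a bounded operator on $\mathcal D$, and $K=L^*L$. Given $d\in\mathcal D$, take $\kappa$ from Lemma~\ref{lem:solve} with $x=d$ and $\beta=\beta^\star$. Then
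\[
\|d\|^2=\E[\kappa U_d]=\E[\kappa\,Ld]\le C\|d\|\,\|Ld\|_2 .
\]
Thus $K\succeq C^{-2}\Id$, and $K$ has a bounded inverse.

Let $V_0=\langle D,K^{-1}D\rangle^{-1}$ and $d^\star=V_0K^{-1}D$, so that $J_{d^\star}=\Id$. Approximating $d^\star$ by bounded instruments and renormalizing shows that $Ld^\star\in\bar\Phi$. If $J_d=0$ and $h\in\mathcal A$, then
\[
\E[Ld^\star(U_d+h)]=\langle Kd^\star,d\rangle=V_0J_d^\top=0 .
\]
Hence $Ld^\star=\phi^\star$, and its covariance is $V_0$.

In the fully conditional case, let $n$ be the number of units, and view $d_t$ and $e_t$ as $n$-vectors. Since $\E[e_t\mid H_t]=0$, we have $Ld=n^{-1}\sum_td_t^\top\tilde e_t$. The summands are martingale differences, so $(Kd)_t=n^{-1}\Omega_td_t$. Substitution in \eqref{eq:K} gives \eqref{eq:full}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cwcls}]
Let $d_t=Q^{-1}v_tf_t$, so that $J_d=\Id$, and put $x_{t,i}=w_{t,i}(g_t^\top\alpha^\star+z_{t,i}f_t^\top\beta^\star)$. Then $\E[x_{t,i}\mid H_t]=f_t^\top\beta^\star$ and
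\[
\phi_C=U_d-\sum_t\av_i\,d_t(S_{t,i})\big\{x_{t,i}W_{t,i}-\E[x_{t,i}\mid H_t]\big\}.
\]
Telescope the product $W_{t,i}$. This writes the expression in braces as a sum over $u\ge t$ of functions of $H_u^+$ with mean zero given $H_u$. The subtracted term therefore lies in the closure of $\mathcal A$. Truncating $d$ and renormalizing shows that $U_d\in\bar\Phi$. Thus $\phi_C\in\bar\Phi$, and \eqref{eq:pyth} applies.
\end{proof}

\section{Proofs of Theorem~\ref{thm:est} and Corollary~\ref{cor:moments}}\label{app:est}

By \eqref{eq:env}, $\|\partial^k\psi(\beta)\|\le CF$ for $k\le2$ and $\beta$ near $\beta^\star$. Also $\E\psi=0$. Put $\Gamma=-\E\,\partial\psi$, $\Sigma=\E[\psi\otimes\psi]$ and $R=(\Sigma+\lambda\,\Id)^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:est}]
\emph{Step 1: the kernel class is dense.} Define finite measures
\[
\nu_t(\cdot)=\E\big[F\av_i(|e_{t,i}|+|\partial e_{t,i}|)\one(S_{t,i}\in\cdot)\big].
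\]
The Cauchy--Schwarz inequality gives $\E U_d^2+|J_d|^2\le C\sum_t\int d_t^2\,d\nu_t$. Likewise, $\|h\|_2\le\sum_u\|h_u(H_u^+)\|_2$.

Let $\phi\in\Phi$. By density of the kernel spaces, there are linear maps $\Theta_n:\R^q\to\mathcal H$ with $\Theta_n^*\psi\to\phi$ in $L^2$ and $\Theta_n^*\Gamma\to\Id$. In particular $\Gamma$ is injective. After renormalizing $\Theta_n$, we see that $\{\Theta^*\psi:\Theta^*\Gamma=\Id\}$ is a dense subset of $\Phi$.

\smallskip
\emph{Step 2: the population problem.} Put
\[
V_\lambda=(\Gamma^*R\Gamma)^{-1},\qquad\Theta_\lambda=R\Gamma V_\lambda,\qquad\phi_\lambda=\Theta_\lambda^*\psi\in\Phi .
\]
Whenever $\Theta^*\Gamma=\Id$,
\[
\Theta^*(\Sigma+\lambda\,\Id)\Theta=V_\lambda+(\Theta-\Theta_\lambda)^*(\Sigma+\lambda\,\Id)(\Theta-\Theta_\lambda).
\]
Together with \eqref{eq:pyth}, this gives
\[
V\preceq\E[\phi_\lambda\phi_\lambda^\top]\preceq V_\lambda\preceq\Theta^*\Sigma\Theta+\lambda\,\Theta^*\Theta .
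\]
Let $\lambda\to0$, and then let $\Theta^*\psi\to\phi^\star$, which is possible by Step 1. It follows that $V_\lambda\to V$ and, by \eqref{eq:pyth}, that $\phi_\lambda\to\phi^\star$ in $L^2$.

\smallskip
\emph{Step 3: the estimated weights.} Chebyshev's inequality in $\mathcal H$ and the rate of the pilot give $\|\hat\Gamma-\Gamma\|=O_P(M^{-1/2})$. Replacing $\tilde\beta$ by $\beta^\star$ changes $\hat\Sigma$ by at most $C|\tilde\beta-\beta^\star|\,\PM F^2=O_P(M^{-1/2})$.

Now split $\psi\otimes\psi$ according to whether $F\le x$. Bound the first part by its variance in Hilbert--Schmidt norm, and the second by its mean. This gives $\E\|\PM\psi\otimes\psi-\Sigma\|\le C\delta_M$. Since $F\ge1$, we have $\delta_M\ge M^{-1/2}$, and so $\|\hat\Sigma-\Sigma\|=O_P(\delta_M)$.

We have $\|R\|,\|\hat R\|\le\lambda^{-1}$ and $\hat R-R=\hat R(\Sigma-\hat\Sigma)R$, whence $\|\hat R-R\|=O_P(\lambda^{-2}\delta_M)$. For $\lambda\le1$,
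\[
\hat\Gamma^*\hat R\hat\Gamma\succeq\hat\Gamma^*\hat\Gamma/(\|\hat\Sigma\|+1),
\]
so $\hat V=O_P(1)$, and similarly $V_\lambda=O(1)$. With $\hat\Theta=\hat R\hat\Gamma\hat V$, it follows that
\[
\|\hat V-V_\lambda\|=O_P(\lambda^{-2}\delta_M),\qquad
\|\hat\Theta-\Theta_\lambda\|=O_P(\lambda^{-3}\delta_M)=o_P(1).
\]
In particular $\hat V\to V$ in probability.

\smallskip
\emph{Step 4: the expansion.} Taylor's theorem at $\tilde\beta$ gives
\[
\PM\psi(\tilde\beta)=\PM\psi-\hat\Gamma(\tilde\beta-\beta^\star)+O_P(M^{-1}).
\]
Since $\hat\Theta^*\hat\Gamma=\Id$ and $\|\hat\Theta\|=O_P(\lambda^{-1})$,
\[
\sqrt M(\hat\beta-\beta^\star)=\sqrt M\,\hat\Theta^*\PM\psi+O_P(\lambda^{-1}M^{-1/2}).
\]
The last term is $o_P(1)$, because $M^{-1/2}\le\delta_M=o(\lambda^3)$. As $\sqrt M\|\PM\psi\|=O_P(1)$, Step 3 allows us to replace $\hat\Theta$ by $\Theta_\lambda$. The function $\phi_\lambda-\phi^\star$ is nonrandom, is centered, and tends to zero in $L^2$. Chebyshev's inequality now gives \eqref{eq:al}.

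Along a path with score $s$, Le Cam's third lemma shifts the limit by $\E[\phi^\star s]$. By Theorem~\ref{thm:bound}(i), this equals the limit of $\sqrt M(\beta_{1/\sqrt M}-\beta^\star)$. Hence $\hat\beta$ is regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Taking $x=M^{1/4}$ gives
\[
\delta_M\le M^{-1/4}(\E F^2)^{1/2}+\E[F^2\one(F>M^{1/4})].
\]
The last term is at most $a_M\E\Psi(F)$, where $a_M=\sup_{x>M^{1/4}}x^2/\Psi(x)\to0$. So $\lambda_M=(M^{-1/4}+a_M)^{1/4}$ works for large $M$. If $\E[F^2\log^3F]<\infty$, the same term is $o(\log^{-3}M)$. If $\E F^4<\infty$, letting $x\to\infty$ gives $\delta_M=O(M^{-1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

In all the laws below, $S=1/n$ with probability $2^{-n}$ for $n\ge1$, and we call this event stratum $n$. Also $Y=(2A-1)X/2$, where $X$ is independent of $A$ given $S$. The residual is $X-\beta$, so the model holds with $\beta^\star=0$ when $\E[X\mid S]=0$. If moreover $\sigma^2(S)=\E[X^2\mid S]$ is bounded away from zero and infinity, then
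\begin{equation}\label{eq:simple}
V^{-1}=\E[\sigma^{-2}(S)],\qquad\phi^\star=VX/\sigma^2(S).
\end{equation}
Indeed, this function lies in $\Phi$ and is orthogonal to $\Lambda$.

We choose, in turn, strata $n_1<n_2<\cdots$, sample sizes $M_k$, and finitely supported laws $\nu_k$ with mean zero and variance one. Start with $n_1=1$, and write $a_k=2^{-n_k}\le2^{-k}$.

At stage $k$, let $P^{(k)}$ be the law under which $X\sim\nu_l$ in stratum $n_l$ for $l<k$, while $X=\pm\sqrt{a_k}$ in stratum $n_k$ and $X=\pm1$ elsewhere, with fair signs. It satisfies Assumption~\ref{ass:range}(b). By \eqref{eq:simple}, its bound is $V_k=1/(2-a_k)\in[1/2,1]$.

The function $s=\one(S=1/n_k)X/a_k$ is bounded, has mean zero given $S$, and satisfies $\E[\phi^\star s]=V_k$. Put
\[
dP^{(k)}_M=(1+ks/\sqrt M)\,dP^{(k)} .
\]
By \eqref{eq:al} at $P^{(k)}$ and Le Cam's third lemma, $\sqrt M\hat\beta_M\to N(kV_k,V_k)$ in distribution under $P^{(k)}_M$. We may therefore choose $M_k\ge4k^2$ so large that, under $P^{(k)}_{M_k}$,
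\begin{equation}\label{eq:bad}
\Pr\big(\sqrt{M_k}\,\hat\beta_{M_k}>k/4\big)\ge\Pr\{N(0,1)\le k/4\}-1/k .
\end{equation}

Let $\nu'$ be the law of $X$ in stratum $n_k$ under $P^{(k)}_{M_k}$. It has mean $k/\sqrt{M_k}$ and second moment $a_k$. Put $\eta=2k^2/M_k$, and let $\nu''$ be a law on at most two points with
\[
\text{mean}\ \ -\frac{(1-\eta)k}{\eta\sqrt{M_k}}
\qquad\text{and second moment}\ \ \frac{1-(1-\eta)a_k}{\eta}.
\]
Such a law exists, because the squared mean is at most $1/(2\eta)$ and the second moment is at least $1/(2\eta)$. Then $\nu_k=(1-\eta)\nu'+\eta\nu''$ has mean zero and variance one. Complete the stage by choosing $n_{k+1}>n_k$ with $M_ka_{k+1}\le1/k$.

Let $P$ have $X\sim\nu_k$ in stratum $n_k$ for every $k$, and $X=\pm1$ elsewhere. Then $\beta^\star=0$, $\sigma^2(S)\equiv1$, $\E F^2<\infty$ and $V=1$. The laws $P$ and $P^{(k)}_{M_k}$ differ only through the contamination in stratum $n_k$ and in the strata $n_l$ with $l>k$. The total variation distance between their $M_k$-fold products is therefore at most
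\[
M_k\Big(a_k\frac{2k^2}{M_k}+\sum_{l>k}a_l\Big)\le2k^22^{-k}+\frac2k\to0 .
\]
Combining this with \eqref{eq:bad} proves the theorem. \qed

\end{document}
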